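\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\td}{\mathrm d}
\newcommand{\Lip}{\mathrm{Lip}_c}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[A short proof of the convergence of BS$\Delta$Es]{A short proof of the convergence of BS$\Delta$Es\\ driven by random walks to BSDEs with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

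\begin{abstract}
We give a short proof of the theorem of Madan, Pistorius and Stadje that backward stochastic difference equations (BS$\Delta$Es) driven by random walks converge to a BSDE driven by a Wiener process and a Poisson random measure, for general Lipschitz drivers and finite or infinite jump activity. We read the BSDE forward in time, replace its integrands by elementary ones, and integrate these against the random walks. The resulting process nearly solves the BS$\Delta$E, and a stability estimate finishes the proof. Picard iteration, smoothing of the data and convergence of filtrations are not used, and no moment condition on the jump walk is needed. An explicit scheme illustrates the result.
\end{abstract}

\maketitle

\section{Introduction}
A backward stochastic differential equation (BSDE) with jumps can be solved numerically by replacing the driving noise with random walks and solving the resulting backward stochastic difference equation (BS$\Delta$E) on a tree. Madan, Pistorius \& Stadje (2016) proved that this procedure converges for general Lipschitz drivers and square-integrable terminal conditions. The difficulty is that the discrete solutions are defined through conditional expectations and martingale representations in filtrations that change with the mesh. In this paper we give a proof in which no limit of such objects has to be taken directly. The only processes whose paths we examine are finite sums of increments of explicit random walks.

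\subsection*{Setting}
Fix $T>0$ and a complete probability space $(\Omega,\F,\P)$. Let $W$ be a $d_1$-dimensional Wiener process, and let $X$ be an independent $d_2$-dimensional square-integrable L\'evy martingale with no Gaussian part. We write $S=(W,X)$, and $(\F_t)_{t\in[0,T]}$ for the completed filtration of $S$. The L\'evy measure of $X$ on $\R_0:=\R^{d_2}\setminus\{0\}$ is denoted by $\nu$, and its compensated jump measure by $\tilde N$. For a measure $\mu$ on $\R_0$ we put $\mu(u)=\int u\,\td\mu$ and $|u|_\mu=\mu(u^2)^{1/2}$. Functions on $\R_0$ are extended by $u(0)=0$. The BSDE is
\begin{equation}\label{bsde}
Y_t=F+\int_t^Tf(s,Y_s,Z_s,U_s)\,\td s-\int_t^TZ_s\,\td W_s-\int_{(t,T]\times\R_0}U_s(x)\,\tilde N(\td s\times\td x),
\end{equation}
where $F\in L^2(\F_T)$. The driver $f:[0,T]\times\R\times\R^{d_1}\times L^2(\nu)\to\R$ is continuous in $t$ and satisfies
\begin{equation}\label{lip}
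|f(t,y,z,u)-f(t,y',z',u')|\le K\big(|y-y'|+|z-z'|+|u-u'|_\nu\big).
\end{equation}
We denote the norm of $L^2(\P)$ by $\|\cdot\|_2$ and, for processes with values in a Hilbert space, we set
\[
|Y|_{\cS^2}=\Big\|\sup_{t\le T}|Y_t|\Big\|_2,\qquad |Z|_{\cH^2}=\E\Big[\int_0^T|Z_t|^2\,\td t\Big]^{1/2}.
\]
Equation \eqref{bsde} has a unique solution $(Y,Z,U)$ with $Y$ adapted and c\`adl\`ag, $Z$ and $U$ predictable, and $|Y|_{\cS^2}$, $|Z|_{\cH^2}$, $|U|_{\cH^2}$ finite; see Tang \& Li (1994) and Royer (2006). This is the only result about BSDEs that we quote.

\subsection*{Related literature}
In the Brownian case, convergence of random walk schemes was proved by Briand, Delyon \& M\'emin (2001, 2002), who compared the discrete and continuous Picard iterates using weak convergence of filtrations. Madan {\em et al.}\ (2016) extended this method to \eqref{bsde}. They smooth the driver and the terminal condition, bound the derivatives of the Picard iterates, obtain convergence of brackets from M\'emin (2003), and identify the integrands by weak compactness. Papapantoleon, Possama\"i \& Saplaouras (2023) treat much more general driving martingales, which we do not consider here. Their proof is also an induction over Picard iterates, and it rests on their stability theorem for martingale representations (Papapantoleon {\em et al.}\ (2019)), where moments of order $2+\epsilon$ are already avoided.

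The ingredients of our proof are familiar from other settings. Deducing convergence from consistency and stability goes back to Lax \& Richtmyer (1956); Tanaka (2026) argues in this way for random walk schemes when the BSDE is Brownian and Markovian with a smooth value function. Running a BSDE forward and measuring the mismatch at time $T$ is the viewpoint of Cvitani\'c \& Zhang (2005). The closest precedents we know are the a posteriori estimates of Bender \& Steiner (2013), which bound the error of an approximate solution by its residual, and the analysis of the deep BSDE method by Han \& Long (2020), where the mismatch is made small by approximating the integrand; see Gnoatto, Oberpriller \& Picarelli (2025) for the case with jumps. Approximation of random variables by continuous functions of finitely many values of the path is standard in the theory of converging filtrations (Coquet, M\'emin \& S{\l}omi\'nski (2001)), and Madan {\em et al.}\ (2016) apply it to the terminal condition.

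\subsection*{Contributions}
We prove the main result of Madan {\em et al.}\ (2016), their Theorem~4.1, under a subset of their hypotheses. What we add is the observation that one should approximate the {\em solution} of \eqref{bsde} instead of its data. The process $Y$ equals the constant $Y_0$ plus the integral of $(f(\cdot,Y,Z,U),Z,U)$ against time, $W$ and $\tilde N$. If this triple is replaced by a nearby elementary integrand, the integral becomes a finite sum $V$, and the same formula evaluated on the random walks defines a process $V^n$. The convergence of $V^n$ to $V$ is checked path by path. Since $V$ nearly solves the BSDE, $V^n$ nearly solves the BS$\Delta$E, and hence is close to its solution.

The driver is never smoothed or iterated, and the small jumps need no separate analysis, since elementary integrands vanish on them. Beyond basic measure theory, the tools are Doob's inequality, the It\^o isometry and the definition of the Skorokhod topology.

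\subsection*{Contents}
Section~\ref{sec:prel} introduces the random walks and the elementary integrals. Section~\ref{sec:bsde} formulates the BS$\Delta$Es and states the stability estimate. The convergence theorem is proved in Section~\ref{sec:conv}, and Section~\ref{sec:ex} contains an example. The appendix gives the proof of the stability estimate.

\section{Preliminaries}\label{sec:prel}
Let $h=T/n$ and $t_i=ih$, and write $[t]_n$ for the largest grid point not exceeding $t$. Limits are taken as $n\to\infty$, along all integers or along a subsequence.

Recall that c\`adl\`ag paths $x_n$ on $[0,T]$ converge to $x$ in the Skorokhod $J_1$-topology if there are increasing homeomorphisms $\lambda_n$ of $[0,T]$ such that $\lambda_n\to\mathrm{id}$ and $x_n\circ\lambda_n\to x$ uniformly. In that case $x_n(t)\to x(t)$ at every continuity point $t$ of $x$. About the Skorokhod metric $d_S$ we use only that it induces this topology and is bounded by the uniform distance.

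\subsection{Random walk approximation}
Let $W^n$ and $X^n$ be independent random walks in $\R^{d_1}$ and $\R^{d_2}$, started at zero and constant on each $[t_i,t_{i+1})$. Their i.i.d.\ steps are $\Delta W^n_i=W^n_{t_{i+1}}-W^n_{t_i}$ and $\Delta X^n_i=X^n_{t_{i+1}}-X^n_{t_i}$. Let $(\F^n_t)$ be the filtration of $S^n=(W^n,X^n)$, let $\E_i=\E[\,\cdot\,|\F^n_{t_i}]$, and define $\nu^n(\td x)=h^{-1}\P(\Delta X^n_i\in\td x)$ on $\R_0$. We assume throughout that
\begin{align}
&\E[\Delta W^n_i]=0,\qquad \E[\Delta W^n_i(\Delta W^n_i)']=hI_{d_1},\label{W}\\
&\nu^n(g)\to\nu(g)\quad\text{for all continuous $g$ with compact support in $\R_0$},\label{vague}\\
&\P(\Delta X^n_i=0)\ge a\quad\text{for some $a>0$ and all large $n$},\label{zero}\\
&S^n\to S\quad\text{in probability in the $J_1$-topology}.\label{conv}
\end{align}
All four conditions are among the standing assumptions of Madan {\em et al.}\ (2016). We discard the finitely many $n$ for which \eqref{zero} fails.

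Let $\cK_i$ be the Hilbert space of square-integrable $\F^n_{t_i}$-measurable random variables $(z,u)$ with values in $\R^{d_1}\times L^2(\nu^n)$, where $z$ is a row vector. For $(z,u)\in\cK_i$ put
\[
D_i(z,u)=z\,\Delta W^n_i+u(\Delta X^n_i)-h\nu^n(u).
\]
By independence and \eqref{W}, we have $\E_i[D_i(z,u)]=0$ and
\[
\E_i[D_i(z,u)^2]=h|z|^2+h|u|^2_{\nu^n}-(h\nu^n(u))^2 .
\]
As $h\nu^n(\R_0)\le1-a$, the Cauchy--Schwarz inequality bounds $(h\nu^n(u))^2$ by $(1-a)h|u|_{\nu^n}^2$. Therefore
\begin{equation}\label{var}
ah\big(|z|^2+|u|^2_{\nu^n}\big)\le\E_i[D_i(z,u)^2]\le h\big(|z|^2+|u|^2_{\nu^n}\big).
\end{equation}

\subsection{Elementary integrals}
An {\em integrand} is a predictable process $\Theta=(b,\zeta,\upsilon)$ with values in $\R\times\R^{d_1}\times L^2(\nu)$ and $|\Theta|_{\cH^2}<\infty$. Its integral is
\[
I(\Theta)_t=-\int_0^tb_s\,\td s+\int_0^t\zeta_s\,\td W_s+\int_{(0,t]\times\R_0}\upsilon_s(x)\,\tilde N(\td s\times\td x).
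\]
Doob's inequality and the It\^o isometry give
\begin{equation}\label{ito}
|I(\Theta)|_{\cS^2}\le(\sqrt T+2)\,|\Theta|_{\cH^2}.
\end{equation}
A {\em grid integrand} is a process $\Theta^n=(b^n,\zeta^n,\upsilon^n)$ that is constant on each $[t_i,t_{i+1})$, with $b^n_{t_i}\in L^2(\F^n_{t_i})$ and $(\zeta^n_{t_i},\upsilon^n_{t_i})\in\cK_i$. Its integral is
\[
I^n(\Theta^n)_t=\sum_{i:\,t_{i+1}\le t}\big\{-hb^n_{t_i}+D_i(\zeta^n_{t_i},\upsilon^n_{t_i})\big\}.
\]
Let $\Lip$ be the space of Lipschitz functions with compact support in $\R_0$.

\begin{definition}
An integrand is {\em elementary} if it is a finite sum
\[
\Theta_t=\sum_k\xi_k\one_{\{t>s_k\}}\theta_k,\qquad s_k\in[0,T),\quad \theta_k\in\R\times\R^{d_1}\times\Lip,
\]
in which each $\xi_k$ is a bounded continuous function of the values of $S$ at finitely many times in $[0,s_k]$. Let $\xi^n_k$ be the same function of the values of $S^n$ at these times. The {\em discrete copy} of $\Theta$ is
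\[
\Theta^n_t=\sum_k\xi^n_k\one_{\{t\ge[s_k]_n\}}\theta_k .
\]
\end{definition}

The discrete copy is a grid integrand because $\xi^n_k$ is bounded and $\F^n_{[s_k]_n}$-measurable. By \eqref{conv}, and since $S$ is a.s.\ continuous at any fixed time, $\xi^n_k\to\xi_k$ in probability.

\begin{lemma}\label{lem:dense}
The elementary integrands are $\cH^2$-dense in the space of all integrands.
\end{lemma}

\begin{proof}
The sets $A\times(s,T]$ with $A\in\F_s$ form a $\pi$-system that generates the predictable $\sigma$-algebra on $\Omega\times(0,T]$. Hence the processes $\one_A\one_{(s,T]}\theta$ with constant $\theta$ span a dense subspace. The last component of $\theta$ may be taken in $\Lip$, which is dense in $L^2(\nu)$ because $\nu$ is finite on compact subsets of $\R_0$. Finally, $\F_s$ is generated up to null sets by $(S_r)_{r\le s}$, so $\one_A$ is an $L^2$-limit of bounded continuous functions of finitely many of these variables.
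\end{proof}

\begin{lemma}\label{lem:paths}
Let $\Theta$ be elementary with discrete copy $\Theta^n$, let $y\in\R$, and put $V=y+I(\Theta)$ and $V^n=y+I^n(\Theta^n)$. Then $\sup_n|V^n|_{\cS^2}<\infty$,
\[
\|d_S(V^n,V)\|_2\to0,\qquad\text{and}\qquad\|V^n_t-V_t\|_2\to0\quad\text{for every }t\in[0,T].
\]
\end{lemma}

\begin{proof}
For a constant integrand $\theta=(c,z,u)$ with $u\in\Lip$ we have
\begin{align*}
I(\theta)_t&=-(c+\nu(u))\,t+zW_t+\sum_{0<s\le t}u(X_s-X_{s-}),\\
I^n(\theta)_t&=-(c+\nu^n(u))\,[t]_n+zW^n_t+\sum_{0<s\le t}u(X^n_s-X^n_{s-}).
\end{align*}
Since $t_i\ge[s]_n$ is equivalent to $t_{i+1}>s$,
\begin{equation}\label{sums}
\begin{aligned}
V_t&=y+\sum_k\xi_k\big\{I(\theta_k)_t-I(\theta_k)_{t\wedge s_k}\big\},\\
V^n_t&=y+\sum_k\xi^n_k\big\{I^n(\theta_k)_t-I^n(\theta_k)_{t\wedge s_k}\big\}.
\end{aligned}
\end{equation}

{\em Convergence in probability.} By passing to subsequences we may assume that $S^n\to S$ and $\xi^n_k\to\xi_k$ a.s. Fix an outcome for which this holds and $S$ is continuous at each $s_k$, and choose $\lambda_n\to\mathrm{id}$ with $S^n\circ\lambda_n\to S$ uniformly.

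Let $\theta$ be as above, with $u=0$ on $\{|x|\le2\delta\}$ for some $\delta>0$. The jumps of $X^n\circ\lambda_n$ converge uniformly to those of $X$. So for large $n$ the only times that contribute to the jump sums in $I^n(\theta)\circ\lambda_n$ and $I(\theta)$ are the finitely many $s$ with $|X_s-X_{s-}|>\delta$. As $u$ is continuous and $\nu^n(u)\to\nu(u)$, it follows that $I^n(\theta)\circ\lambda_n\to I(\theta)$ uniformly. Moreover, $\lambda_n(t)\wedge s_k=\lambda_n(t\wedge\lambda_n^{-1}(s_k))$, where $\lambda_n^{-1}(s_k)\to s_k$, and $I(\theta)$ is continuous at $s_k$. Hence also $I^n(\theta)_{\lambda_n(t)\wedge s_k}\to I(\theta)_{t\wedge s_k}$ uniformly in $t$.

By \eqref{sums}, $V^n\circ\lambda_n\to V$ uniformly, so $d_S(V^n,V)\to0$. Since $V$ is a.s.\ continuous at any fixed $t$, we also get $V^n_t\to V_t$ a.s.

{\em Uniform integrability.} It remains to show that $\sup_t|V^n_t|^2$ is uniformly integrable. By \eqref{sums} and the boundedness of the $\xi^n_k$, it suffices to show this with $V^n$ replaced by the martingale $A^n=I^n(\theta)$, where $\theta=(0,z,u)$ and $u\in\Lip$. Put $A=I(\theta)$. The first part gives $A^n_T\to A_T$ in probability, while by \eqref{var} and \eqref{vague}
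\[
\E|A^n_T|^2\le T\big(|z|^2+|u|_{\nu^n}^2\big)\to T\big(|z|^2+|u|_\nu^2\big)=\E|A_T|^2 .
\]
By Fatou's lemma the second moments converge, and so $|A^n_T|^2$ is uniformly integrable. Doob's inequality for the submartingale $(|A^n|-R)^+$ now yields
\[
\sup_n\big\|(\textstyle\sup_t|A^n_t|-R)^+\big\|_2\le2\,\displaystyle\sup_n\big\|(|A^n_T|-R)^+\big\|_2\to0\qquad\text{as }R\to\infty,
\]
which is the required uniform integrability.
\end{proof}

\section{BS$\Delta$Es}\label{sec:bsde}
We now introduce the discrete equations and the estimate that compares their solutions with integrals of grid integrands.

\subsection{Formulation}
Let $F^n\in L^2(\F^n_T)$, and let $f^n:[0,T]\times\R\times\R^{d_1}\times L^2(\nu^n)\to\R$ be constant in $t$ on each $[t_i,t_{i+1})$ and satisfy
\begin{equation}\label{lipn}
|f^n(t,y,z,u)-f^n(t,y',z',u')|\le K\big(|y-y'|+|z-z'|+|u-u'|_{\nu^n}\big).
\end{equation}
The BS$\Delta$E is $Y^n_T=F^n$ and, for $0\le i<n$,
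\begin{equation}\label{bsdelta}
Y^n_{t_{i+1}}=Y^n_{t_i}-hf^n(t_i,Y^n_{t_i},Z^n_{t_i},U^n_{t_i})+D_i(Z^n_{t_i},U^n_{t_i})+\Delta M^n_i .
\end{equation}
A solution consists of $Y^n_{t_i}\in L^2(\F^n_{t_i})$, $(Z^n_{t_i},U^n_{t_i})\in\cK_i$ and a square-integrable martingale $M^n$ with $M^n_0=0$, whose increment $\Delta M^n_i=M^n_{t_{i+1}}-M^n_{t_i}$ is orthogonal to $D_i(\cK_i)$ in $L^2(\P)$. The last condition says that $M^n$ is orthogonal to $W^n$ and to all compensated sums of functions of the steps of $X^n$. Thus \eqref{bsdelta} is the scheme of Madan {\em et al.}\ (2016), who write $\tilde Z$ for $U$. All these processes are taken to be constant on each $[t_i,t_{i+1})$.

\begin{proposition}
If $Kh<1$, the BS$\Delta$E has a unique solution.
\end{proposition}

\begin{proof}
Suppose that $Y^n_{t_{i+1}}$ is known. By \eqref{var}, $D_i$ is injective and has closed range. Equation \eqref{bsdelta} holds, with the required properties, exactly when $D_i(Z^n_{t_i},U^n_{t_i})$ is the orthogonal projection of $Y^n_{t_{i+1}}-\E_i[Y^n_{t_{i+1}}]$ on this range, $\Delta M^n_i$ is the remainder, and $Y^n_{t_i}$ is the fixed point of the contraction $y\mapsto\E_i[Y^n_{t_{i+1}}]+hf^n(t_i,y,Z^n_{t_i},U^n_{t_i})$ of $L^2(\F^n_{t_i})$.
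\end{proof}

\subsection{Numerical stability}
From now on the drivers satisfy the following conditions.

\begin{assumption}\label{as}
(i) The constant $K$ in \eqref{lip} and \eqref{lipn} does not depend on $n$.

(ii) $\sup_{n,t}|f^n(t,0,0,0)|<\infty$.

(iii) $f^n(t,y,z,u)\to f(t,y,z,u)$ for all $(t,y,z)$ and all $u\in\Lip$.
\end{assumption}

The next result is a discrete version of the usual a priori estimate; compare Briand {\em et al.}\ (2002), Bender \& Steiner (2013) and Madan {\em et al.}\ (2016). It uses only part (i) of the assumption, and is proved in the appendix.

\begin{theorem}\label{thm:stab}
There are $n_0$ and $C$, depending only on $K$, $a$ and $T$, with the following property. Let $n\ge n_0$ and $y\in\R$, let $\Theta^n=(b^n,\zeta^n,\upsilon^n)$ be a grid integrand, and put
\begin{equation}\label{res}
V^n=y+I^n(\Theta^n),\qquad\rho^n_t=f^n(t,V^n_t,\zeta^n_t,\upsilon^n_t)-b^n_t .
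\end{equation}
Then, with $U^n-\upsilon^n$ regarded as an $L^2(\nu^n)$-valued process,
\begin{multline}\label{stab}
|Y^n-V^n|_{\cS^2}+|Z^n-\zeta^n|_{\cH^2}+|U^n-\upsilon^n|_{\cH^2}+\|M^n_T\|_2\\
\le C\big(\|F^n-V^n_T\|_2+|\rho^n|_{\cH^2}\big).
\end{multline}
\end{theorem}

\section{Convergence}\label{sec:conv}
We can now state the main result.

\begin{theorem}\label{thm:main}
Suppose that \eqref{W}--\eqref{conv} and Assumption~\ref{as} hold, and that $F^n\to F$ in $L^2$. Then
\[
\E[d_S^2(Y^n,Y)]\to0\qquad\text{and}\qquad Y^n_0\to Y_0 .
\]
In particular, $Y^n$ converges to $Y$ in law in the $J_1$-topology.
\end{theorem}

\begin{remark}
This contains Theorem~4.1 of Madan {\em et al.}\ (2016). They assume in addition that $X^n$ is a square-integrable martingale whose covariance converges, that $\E|\Delta X^n_i|=o(\sqrt h)$, and that $W^n_T$ and $X^n_T$ are bounded in $L^{2+\epsilon}$. They also require \eqref{vague} and Assumption~\ref{as}(iii) for larger classes of functions.
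\end{remark}

The proof is to find a process $V^n$ for which the right-hand side of \eqref{stab} is small. We first compute the limit of the residual $\rho^n$ for an elementary integrand, and then choose the integrand by density.

\subsection{The elementary case}

\begin{lemma}\label{lem:res}
Let $\Theta=(b,\zeta,\upsilon)$ be elementary, let $y\in\R$, and put
\[
V=y+I(\Theta),\qquad\rho_t=f(t,V_t,\zeta_t,\upsilon_t)-b_t .
\]
Define $V^n$ and $\rho^n$ by \eqref{res}, with $\Theta^n$ the discrete copy of $\Theta$. Then $|\rho^n-\rho|_{\cH^2}\to0$.
\end{lemma}

\begin{proof}
By \eqref{vague}, $\sup_n|u|_{\nu^n}<\infty$ for each $u\in\Lip$. Hence, for a constant $C_\Theta$ that does not depend on $n$,
\[
\gamma^n_t:=|b^n_t-b_t|+|\zeta^n_t-\zeta_t|+|\upsilon^n_t-\upsilon_t|_{\nu^n}\le C_\Theta\sum_k\big|\xi^n_k\one_{\{t\ge[s_k]_n\}}-\xi_k\one_{\{t>s_k\}}\big| .
\]
The right-hand side is bounded, and tends to zero in probability for each $t$ other than the $s_k$. So $|\gamma^n|_{\cH^2}\to0$. By \eqref{lipn},
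\[
|\rho^n_t-\rho_t|\le(K+1)\gamma^n_t+K|V^n_t-V_t|+|f^n(t,V_t,\zeta_t,\upsilon_t)-f(t,V_t,\zeta_t,\upsilon_t)| .
\]
The second term tends to zero in $\cH^2$ by Lemma~\ref{lem:paths} and bounded convergence in $t$. The third tends to zero for every $(t,\omega)$ by Assumption~\ref{as}(iii), because $\upsilon_t(\omega)\in\Lip$. By Assumption~\ref{as}(i) and (ii) it is bounded by a multiple of $1+|V_t|$, uniformly in $n$, so it also tends to zero in $\cH^2$.
\end{proof}

\subsection{Density argument}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $C$ denotes constants that depend only on $K$, $a$ and $T$. Since $\F_0$ is trivial, $Y_0$ is a constant, and \eqref{bsde} says that
\[
Y=Y_0+I(\Theta^*),\qquad Y_T=F,\qquad\text{where }\Theta^*_t=\big(f(t,Y_{t-},Z_t,U_t),Z_t,U_t\big).
\]
Fix $\epsilon>0$. By Lemma~\ref{lem:dense} there is an elementary $\Theta=(b,\zeta,\upsilon)$ with $|\Theta-\Theta^*|_{\cH^2}\le\epsilon$. Define $V,\rho,V^n,\rho^n$ as in Lemma~\ref{lem:res}, with $y=Y_0$. By \eqref{ito},
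\begin{equation}\label{VY}
|V-Y|_{\cS^2}\le C\epsilon,\qquad\text{and in particular}\qquad\|F-V_T\|_2\le C\epsilon .
\end{equation}
Writing
\[
\rho_t=\big\{f(t,V_t,\zeta_t,\upsilon_t)-f(t,Y_t,Z_t,U_t)\big\}+\big\{f(t,Y_t,Z_t,U_t)-b_t\big\}
\]
and using \eqref{lip}, we also get $|\rho|_{\cH^2}\le C\epsilon$. Lemmas~\ref{lem:paths} and~\ref{lem:res} and the convergence of $F^n$ now give
\begin{equation}\label{small}
\lim_n\big(\|F^n-V^n_T\|_2+|\rho^n|_{\cH^2}\big)=\|F-V_T\|_2+|\rho|_{\cH^2}\le C\epsilon .
\end{equation}
Therefore $\limsup_n|Y^n-V^n|_{\cS^2}\le C\epsilon$, by Theorem~\ref{thm:stab}. As $V^n_0=Y_0$, this shows that $\limsup_n|Y^n_0-Y_0|\le C\epsilon$. Furthermore,
\[
\|d_S(Y^n,Y)\|_2\le|Y^n-V^n|_{\cS^2}+\|d_S(V^n,V)\|_2+|V-Y|_{\cS^2},
\]
so $\limsup_n\|d_S(Y^n,Y)\|_2\le C\epsilon$ by Lemma~\ref{lem:paths} and \eqref{VY}. Since $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

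The same estimates control the other components of the solution.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, $|Z^n-Z|_{\cH^2}\to0$ and $\|M^n_T\|_2\to0$. For every $g\in\Lip$, the processes $|U^n_t-g|_{\nu^n}$ converge to $|U_t-g|_\nu$ in $\cH^2$.
\end{corollary}

\begin{proof}
By \eqref{stab} and \eqref{small}, the upper limits of $|Z^n-\zeta^n|_{\cH^2}$, $|U^n-\upsilon^n|_{\cH^2}$ and $\|M^n_T\|_2$ are at most $C\epsilon$. Since $|\gamma^n|_{\cH^2}\to0$, and by \eqref{vague} and bounded convergence, $\zeta^n\to\zeta$ and $|\upsilon^n-g|_{\nu^n}\to|\upsilon-g|_\nu$ in $\cH^2$. As $(\zeta,\upsilon)$ is within $\epsilon$ of $(Z,U)$, the claims follow from the triangle inequality.
\end{proof}

\section{Example}\label{sec:ex}
We describe a scheme with finitely many step sizes for $d_1=d_2=1$. It is a variant of the example of Madan {\em et al.}\ (2016), and asks nothing of $\nu$ beyond $\Sigma^2:=\int x^2\nu(\td x)<\infty$.

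Let $W^n$ have steps $\pm\sqrt h$ with equal probabilities. With $r=h^{1/3}$, define
\[
q_n(x)=\operatorname{sgn}(x)\,r\min\{\lfloor|x|/r\rfloor,n\},\qquad\beta_n=\nu(q_n).
\]
Then $|q_n(x)|\le|x|$ and $q_n(x)\to x$. Since $q_n$ vanishes on $(-r,r)$, we have $h\nu(q_n\ne0)\le\Sigma^2r$ and $h\beta_n^2\le\Sigma^4r$. For large $n$, let the law of $\Delta X^n_i$ give mass $h\nu(q_n=x)$ to each non-zero value $x$ of $q_n$, an additional mass $1/2$ to $-2h\beta_n$, and the remaining mass to $0$. This law has mean zero and satisfies \eqref{zero} with $a=1/4$. If $g$ is continuous and $g(x)/x^2$ is bounded, then by dominated convergence
\[
\nu^n(g)=\nu(g\circ q_n)+\frac{g(-2h\beta_n)}{2h}\to\nu(g).
\]
This proves \eqref{vague}. The choice $g(x)=e^{\mathrm i\alpha x}-1-\mathrm i\alpha x$ gives
\[
\E[e^{\mathrm i\alpha X^n_T}]=(1+h\nu^n(g))^n\to e^{T\nu(g)}=\E[e^{\mathrm i\alpha X_T}],
\]
and with the central limit theorem we get $S^n_T\to S_T$ in law. For random walks and a L\'evy limit, convergence in law of the terminal values implies convergence in law in the $J_1$-topology (Kallenberg (2002), Theorem~16.14). By Skorokhod's representation theorem, \eqref{conv} then holds on a suitable probability space.

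Given $f$ as in the introduction, set $f^n(t,y,z,u)=f([t]_n,y,z,u\circ q_n)$. We have $|u\circ q_n|_\nu\le|u|_{\nu^n}$, and $u\circ q_n\to u$ in $L^2(\nu)$ for $u\in\Lip$ by dominated convergence. Together with the continuity of $f$ in $t$, this verifies Assumption~\ref{as}. Theorem~\ref{thm:main} thus applies, for instance, to $F=H(S)$ and $F^n=H(S^n)$ with $H$ bounded and $J_1$-continuous.

\appendix
\section{Proof of Theorem~\ref{thm:stab}}
Let $\delta Y_i$, $\delta Z_i$, $\delta U_i$ and $\rho_i$ be the values of $Y^n-V^n$, $Z^n-\zeta^n$, $U^n-\upsilon^n$ and $\rho^n$ at $t_i$. Then
\begin{equation}\label{diff}
\delta Y_{i+1}=\delta Y_i-hg_i+\mu_i,
\end{equation}
where $g_i=f^n(t_i,Y^n_{t_i},Z^n_{t_i},U^n_{t_i})-b^n_{t_i}$ is $\F^n_{t_i}$-measurable and $\mu_i=D_i(\delta Z_i,\delta U_i)+\Delta M^n_i$ is a martingale increment. Put $\sigma_i=h^{-1/2}\|\mu_i\|_2$. The two terms of $\mu_i$ are orthogonal, so \eqref{var} gives
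\begin{equation}\label{sigma}
ah\,\E\big[|\delta Z_i|^2+|\delta U_i|_{\nu^n}^2\big]+\|\Delta M^n_i\|_2^2\le h\sigma_i^2 .
\end{equation}
With $L=2K/\sqrt a$, it follows from \eqref{lipn} and \eqref{sigma} that
\begin{equation}\label{g}
\|g_i\|_2\le L\big(\|\delta Y_i\|_2+\sigma_i\big)+\|\rho_i\|_2 .
\end{equation}
Hence $2\|\delta Y_i\|_2\|g_i\|_2\le\kappa\|\delta Y_i\|_2^2+\frac12\sigma_i^2+\|\rho_i\|_2^2$, where $\kappa=2L^2+2L+1$. Taking norms in \eqref{diff}, we obtain
\[
\|\delta Y_{i+1}\|_2^2=\|\delta Y_i-hg_i\|_2^2+h\sigma_i^2\ge(1-\kappa h)\|\delta Y_i\|_2^2+\tfrac12h\sigma_i^2-h\|\rho_i\|_2^2 .
\]
Choose $n_0$ so that $\kappa h\le1/2$ for $n\ge n_0$; then also $Kh<1$. Multiply the last inequality by $(1-\kappa h)^{-i-1}$, which lies in $[1,e^{2\kappa T}]$, and sum over $j\le i<n$. The sum telescopes, and for each $j$ we find
\[
\|\delta Y_j\|_2^2+\frac h2\sum_{i=j}^{n-1}\sigma_i^2\le e^{2\kappa T}R^2,\qquad\text{where }R^2=\|F^n-V^n_T\|_2^2+|\rho^n|_{\cH^2}^2 .
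\]
By \eqref{sigma}, this bounds the last three terms on the left of \eqref{stab} by $CR$. By \eqref{g} and the Cauchy--Schwarz inequality, it also gives $h\sum_i\|g_i\|_2\le CR$. Finally, summing \eqref{diff} and applying Doob's inequality,
\[
|Y^n-V^n|_{\cS^2}\le\|\delta Y_0\|_2+h\sum_i\|g_i\|_2+2\Big(h\sum_i\sigma_i^2\Big)^{1/2}\le CR .
\]
This proves \eqref{stab}.\qed

\end{document}
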